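# Complete four-derivative thresholds of Kaluza–Klein towers of arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the one-loop four-derivative action of the graviton, radion and Kaluza–Klein (KK) photon induced by a circle tower of any spin, including the massive gravitons. The result is a closed formula, valid in every dimension $d\ge4$, to all orders in the undifferentiated radion, and for a finite number $N$ of levels below the cutoff. The spin enters through three constants, and all Wilson coefficients are derivatives of one tower sum. In four dimensions, the terms of order $N$ and $\log N$ were recently analyzed for minimally coupled scalar and Dirac towers, and the logarithmic coefficient was shown to be independent of the cutoff profile. We extend this universality to the entire order-$N^0$ threshold, matched to the massless loop, and evaluate it for spins up to two. The remaining scheme dependence is a single five-dimensional Gauss–Bonnet coupling.

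## 1 Introduction

Four-dimensional gravity coupled to $N$ light fields is expected to lose perturbative control near the species scale $\Lambda_{\rm sp}\sim M_{{\rm pl},4}/\sqrt N$ [2]. The same scale is often read off from higher-derivative terms in the effective action [3,4]. The second description is quantitative only to the extent that the tower's contribution to these terms is independent of the regulator.

Michinobu [1] recently studied this question for scalar and Dirac towers with masses $n\,m_{\rm KK}$. For a proper-time cutoff profile $f_c$ with Mellin transform $\widetilde f_c$, the curvature-squared terms are proportional to

$$
\Psi=\sum_{n\ge1}\int_0^\infty\frac{du}{u}\,f_c(u)\,e^{-un^2/N^2}
=\frac{\sqrt\pi}{2}\widetilde f_c(-\tfrac12)\,N-\log N+\mathcal O(N^0).
\tag{1}
$$

The leading coefficient depends on the profile and the logarithmic one does not. That calculation leaves the order-$N^0$ terms undetermined. It also omits the massive modes of the metric, the Pauli couplings produced by the reduction, and all terms with an undifferentiated radion. The first of these omissions is substantial, since every compactification has a graviton tower. We will find that its Gauss–Bonnet threshold is 200 times that of a scalar tower.

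In this paper we remove these restrictions. Let $R(x)$ be the radius of the circle, $\Lambda$ a constant five-dimensional cutoff, $N=\Lambda R$, and $D=R\,\partial_R$. Our central result, in its four-dimensional form, is

$$
S^{\partial^4}_{\text{1-loop}}=\frac1{(4\pi)^2}\int d^4x\sqrt g\;\mathcal Z(D)\,\Psi .
\tag{2}
$$

Here $\mathcal Z$ is an explicit quartic polynomial whose coefficients are local operators, given in Eqs. (11) and (22). Equation (2) is exact in $N$ and holds for every spin. At large $N$ it becomes

$$
S^{\partial^4}_{\text{1-loop}}=\frac1{(4\pi)^2}\int d^4x\sqrt g\left[\frac{\sqrt\pi}{2}\widetilde f_c(-\tfrac12)N\,\mathcal Z(1)-\log(2\pi R\mu)\,\mathcal Z(0)-\mathcal Z'(0)+o(1)\right].
\tag{3}
$$

The operator $\mathcal Z(1)$ is a multiple of the five-dimensional Gauss–Bonnet term, and the scale $\mu$ cancels against the massless loop. Everything else in Eq. (3) is fixed by the spectrum.

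Several parts of this picture have precedents.

- The potential induced by the graviton tower was computed in [7].
- The cancellation of logarithmic divergences between a tower and its zero modes goes back to Duff and Toms [8].
- The identification of the leading term with a higher-dimensional operator underlies the double expansion of [5]. See [6] for recent string and thermal treatments of KK loops.
- For spins $0$ and $\frac12$, high-temperature expansions on stationary backgrounds address a closely related problem [9,10]. In particular, Fursaev treats the fourth order by rescaling to the optical metric. Thermal effective actions [11] use the same geometry.
- At constant radion, $\mathcal Z(0)$ reduces to the anomalies of the massless modes computed in [12].

Our method is the standard expansion of a heat kernel twisted by an isometry [14,15]. To our knowledge, the all-spin formula (2), the relations among Wilson coefficients that it implies, and the finite thresholds of the vector, gravitino and graviton towers are new.

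Section 2 fixes the cutoff, and Section 3 derives Eq. (3) from Eq. (2). Section 4 derives Eq. (2) in general dimension. Section 5 gives the four-dimensional coefficients, and Section 6 discusses them. The appendices contain the algebraic identities and a check on a solvable background.

## 2 Species scale

For a circle of radius $R_0$, one has $M_{{\rm pl},4}^2=2\pi R_0M_{{\rm pl},5}^3$ and $N=\Lambda R_0$. The condition $\Lambda^2\sim M_{{\rm pl},4}^2/N$ then gives the familiar result $\Lambda\sim M_{{\rm pl},5}$. We therefore keep the cutoff constant in five-dimensional units when the radius varies.

Let $g$ be the base metric in these units. The Einstein metric, radion and KK gap are

$$
g_E=\frac{R}{R_0}\,g,\qquad R=R_0e^{-\sqrt{2/3}\,(\phi-\phi_0)},\qquad m_{\rm KK}(\phi)=\frac1R\sqrt{\frac{R_0}{R}} .
\tag{4}
$$

The Einstein-frame cutoff is $\Lambda_{\rm sp}(\phi)=\Lambda\sqrt{R_0/R}$, so $N=\Lambda_{\rm sp}(\phi)/m_{\rm KK}(\phi)$. At $\phi=\phi_0$ this is the $N$ of [1], where the cutoff is instead held constant in the Einstein frame. The next section shows that the two choices have the same finite part once the massless loop is included.

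## 3 Scheme dependence and universality

We allow any bounded profile with $f_c(u)\to1$ as $u\to\infty$ and

$$
\int_0^1du\,u^{-3/2}|f_c|<\infty,\qquad \int_1^\infty\frac{du}{u}|f_c-1|<\infty .
$$

With $H$ the step function and $\gamma$ Euler's constant, define

$$
\mu^2=\Lambda^2e^{\ell_c-\gamma},\qquad \ell_c=\int_0^\infty\frac{du}{u}\,[f_c(u)-H(u-1)] .
\tag{5}
$$

**The tower sum.** Write $\sum_{n\ge1}e^{-vn^2}=\frac12\sqrt{\pi/v}+\chi(v)$, where $v=u/N^2$. On this function $D$ acts as $-2v\partial_v$. The first term has eigenvalue $D=1$ and gives the leading term of Eq. (1).

By Poisson resummation, $\chi+\frac12$ and its derivatives vanish faster than any power as $v\to0$. At infinity $D^k\chi=\mathcal O(v^{-1/2})$. For $k\ge1$, dominated convergence therefore gives

$$
\int_0^\infty\frac{dv}{v}f_c(N^2v)\,D^k\chi\;\longrightarrow\;-2\big[D^{k-1}\chi\big]_0^\infty=-\delta_{k1}.
$$

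For $k=0$ we add and subtract $\frac12H(1-v)$. The function $\chi+\frac12H(1-v)$ is integrable against $dv/v$, and its integral is

$$
\lim_{z\to0}\Big[\Gamma(z)\zeta(2z)+\frac1{2z}\Big]=\frac\gamma2-\log2\pi .
$$

The subtracted piece contributes $-\frac12\int_0^{N^2}f_c\,du/u=-\log N-\frac12\ell_c+o(1)$. Hence, for any polynomial $Z$,

$$
Z(D)\Psi=\frac{\sqrt\pi}{2}\widetilde f_c(-\tfrac12)N\,Z(1)-\log(2\pi R\mu)\,Z(0)-Z'(0)+o(1).
\tag{6}
$$

This turns Eq. (2) into Eq. (3).

**The two scheme parameters.** The profile enters Eq. (6) only through $\widetilde f_c(-\frac12)$ and $\mu$. We will find $\mathcal Z(1)=\alpha\,C^2$, where $\alpha$ is a constant and $C^2$ is the square of the five-dimensional Riemann tensor. On shell, $C^2$ equals the Gauss–Bonnet density. The first parameter is therefore absorbed by the single coupling

$$
\kappa\int d^5x\sqrt G\,C^2=2\pi\kappa\int d^4x\sqrt g\,R\,C^2 .
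\tag{7}
$$

The second parameter is the renormalization scale of the massless loop. Indeed, the cutoff assigns to an eigenvalue $\lambda$ the value $\int\frac{du}u f_c(u\Lambda^2)e^{-u\lambda}=\log(\mu^2/\lambda)+o(1)$. The renormalized massless loop is thus

$$
S_0=-\tfrac12\log\det{}_\zeta(\Delta_0/\mu^2),
$$

where $\Delta_0$ is the $n=0$ block of the five-dimensional kinetic operator. Its scale dependence is the $u^0$ term of its heat trace. By Eq. (10) at $n=0$, this is $\mu\partial_\mu S_0=(4\pi)^{-2}\int\sqrt g\,\mathcal Z(0)$. Hence $\mu$ cancels between $S_0$ and Eq. (3).

**Position-dependent cutoffs.** Replacing $\Lambda$ by $\Lambda e^{-\omega(x)}$ means replacing each mode operator $\Delta_n$ by $\Delta_n^\omega=e^{2\omega}\Delta_n$. A constant Einstein-frame cutoff corresponds to $e^{2\omega}=R_0/R$. Under a variation of $\omega$,

$$
\delta\,{\rm Tr}\,e^{-u\Delta_n^\omega}=2u\partial_u{\rm Tr}\big(\delta\omega\,e^{-u\Delta_n^\omega}\big).
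$$

By dimensional analysis, the four-derivative part of the diagonal heat kernel is $e^{-z}$ times a polynomial in $z=un^2e^{2\omega}/R^2$. We may write it as $(4\pi)^{-2}\sqrt g\,P(x,D)e^{-z}$, where $P$ is a polynomial in $D=-2u\partial_u$. Setting $n=0$ shows that $P(x,0)$ is the anomaly density of $\Delta_0^\omega$.

Now apply Eq. (6) to $-DP(x,D)$. The tower action changes by a term linear in $\Lambda$, plus $(4\pi)^{-2}\int\sqrt g\,\delta\omega\,P(x,0)+o(1)$. The anomalous variation of $S_0$ is minus this last integral. The total order-$N^0$ action is therefore independent of $\omega$. For nonconstant $\omega$, the term linear in $\Lambda$ need not have the covariant form (7).

## 4 One-loop effective action from a KK tower of arbitrary spin

### 4.1 Setup and heat kernel method

Consider the Euclidean metric in $d+1$ dimensions

$$
G=g_{\mu\nu}dx^\mu dx^\nu+R^2(x)\,(dy+A)^2,\qquad y\sim y+2\pi .
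$$

We take $G$ to be Ricci flat, which imposes the tree-level equations of $g$, $R$ and $A$. At one loop this determines the action up to field redefinitions. We work with parity-even local Lagrangians modulo total derivatives, keeping the four-dimensional Euler density.

Frame indices are $A=(a,\hat y)$. The quantities with one derivative are

$$
s_a=\partial_a\log R,\qquad f_{ab}=\tfrac12RF_{ab}.
$$

They form an antisymmetric matrix $B$, with $B_{ab}=f_{ab}$ and $B_{a\hat y}=s_a$. The Riemann tensor of $G$ is $C_{ABCD}$, and we set $E_{ab}=C_{a\hat yb\hat y}$ and $t_{ab}=f_{ac}f_{bc}$. We use the invariants

$$
\begin{gathered}
t=t_{aa},\quad t_2=t_{ab}t_{ab},\quad p=t\,s^2,\quad q=t_{ab}s_as_b,\quad r=(s^2)^2,\\
J=-{\rm tr}B^2=t+2s^2,\qquad {\rm tr}B^4=t_2+4q+2r,\qquad \mathcal T={\rm tr}B^4-\tfrac14J^2,\\
e_1=E_{ab}s_as_b,\qquad e_2=E_{ab}t_{ab},\qquad e_3=E_{ab}E_{ab},\\
C(B,B)=C_{ABCD}B_{AB}B_{CD},\quad C_{\hat y}^2=C_{ABC\hat y}C_{ABC\hat y},\quad \eta=B_{AB}C_{ABc\hat y}s_c .
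\end{gathered}
$$

For a representation $\rho$ of ${\rm Spin}(d+1)$ with generators $\Sigma^{AB}$, let $\rho(X)=\frac12X_{AB}\Sigma^{AB}$. The Lichnerowicz operator is

$$
\Delta=-\nabla^2-U,\qquad U=\tfrac14C_{ABCD}\Sigma^{AB}\Sigma^{CD}.
$$

On a Ricci-flat background and in the usual covariant gauges, a massless field of spin at most two contributes $S=-\frac12\log\det\Delta$ [13]. Here $S$ is minus the Euclidean effective action, and $\rho$ is the signed sum of representations in Table 1, which includes ghosts and statistics. Since $\Delta$ is the higher-dimensional operator, it contains all Pauli couplings and mixings.

We assume that the character of $\rho$ is reflection invariant, as is automatic for $d=4$. It then has the expansion

$$
{\rm tr}_\rho\,e^{X}=n_0+\tfrac12n_2\,{\rm tr}X^2+\tfrac1{24}\big[n_4\,{\rm tr}X^4+n_{22}({\rm tr}X^2)^2\big]+\dots ,
\tag{8}
$$

where ${\rm tr}$ denotes the vector trace. Define

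$$
\nu=\frac{n_4+4n_{22}-n_2}{6},\qquad \alpha=\frac{n_0}{180}-\frac{n_2}{12}+\frac\nu2,\qquad \beta=\frac{n_2-2n_{22}}3 .
\tag{9}
$$

**Table 1.** Five-dimensional fields. The entries follow from the vector and spinor characters $1+2\cos x_1+2\cos x_2$ and $4\cos\frac{x_1}2\cos\frac{x_2}2$.

| Field | $\rho$ | $n_0$ | $n_2$ | $n_4$ | $n_{22}$ | $\alpha$ | $\beta$ |
|---|---|---|---|---|---|---|---|
| real scalar | $\mathbf 1$ | 1 | 0 | 0 | 0 | 1/180 | 0 |
| Dirac fermion | $-\mathbf 4$ | −4 | −1/2 | 1/4 | −3/16 | 7/360 | −1/24 |
| vector | $\mathbf 5-2\cdot\mathbf 1$ | 3 | 1 | 1 | 0 | −1/15 | 1/3 |
| Dirac gravitino | $3\cdot\mathbf 4-\mathbf 5\otimes\mathbf 4$ | −8 | −5 | −7/2 | −27/8 | −113/180 | 7/12 |
| graviton | ${\rm Sym}^2\mathbf 5-2\cdot\mathbf 5$ | 5 | 5 | 11 | 3 | 10/9 | −1/3 |

**The general formula.** Let $\Delta_n$ be the restriction of $\Delta$ to fields proportional to $e^{iny}$. Set $\Pi_k=(1-D)(3-D)\cdots(2k-1-D)$, with $\Pi_0=1$. We will show that, for every $n$ and $u$,

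$$
{\rm Tr}\,e^{-u\Delta_n}\Big|_{\partial^4}=\frac{u^2}{(4\pi u)^{d/2}}\int d^dx\sqrt g\;\mathcal Z(D)\,e^{-un^2/R^2},
\tag{10}
$$

$$
\boxed{\;\mathcal Z(D)=\alpha\big[C^2+2\Pi_1C(B,B)+2\Pi_2\,{\rm tr}B^4\big]+\beta\,\Pi_2\mathcal T-\frac{n_0}{1440}\Pi_3\big[16q-4p+(1+D)r\big].\;}
\tag{11}
$$

Throughout, $D$ acts only on the explicit function of $R$ that multiplies the invariants. For $d=4$, Eq. (2) follows by applying $\frac12\sum_{n\neq0}\int\frac{du}{u}f_c(u\Lambda^2)$ to Eq. (10).

### 4.2 Heat kernel along the circle

Let $\mathcal K$ be the heat kernel on the space with $y$ unwrapped, written in a $y$-independent frame. Summing over images and projecting on the $n$th mode gives

$$
{\rm Tr}\,e^{-u\Delta_n}=\int d^dx\sqrt g\,R\int_{-\infty}^\infty d\tau\,e^{-in\tau}\,{\rm tr}_\rho\,\mathcal K(u;x,y+\tau;x,y).
\tag{12}
$$

The two points are joined by an arc of the fiber of length $\ell=R\tau$. We use the Schwinger–DeWitt expansion [14]

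$$
\mathcal K=(4\pi u)^{-\frac{d+1}2}e^{-L^2/4u}\,\mathcal V^{1/2}\,\mathcal P\,(1+ua_1+u^2a_2+\dots).
\tag{13}
$$

Here $L$ is the geodesic distance, $\mathcal V$ is the van Vleck determinant, and $\mathcal P$ is parallel transport along the geodesic. Relative to the flat Gaussian, a term with $k$ derivatives is homogeneous of degree $k$ in $(\sqrt u,\ell)$. Only finitely many terms therefore contribute at $k=4$.

**Distance.** The spin connection along the fiber is $\omega_{\hat y}=-B$ (Appendix A). In a frame parallel along the arc, its unit tangent is therefore $w(l)=e^{-lB}e_{\hat y}$, with $|l|\le\ell/2$.

Describe the geodesic by its displacement $\xi(l)$ from the arc, which vanishes at the endpoints and is of first order in derivatives. Expanding the energy functional gives

$$
L^2=\ell\,\min_\xi\int dl\,\big[\,|w+\dot\xi|^2-E_{ab}\xi_a\xi_b\,\big]+\mathcal O(\partial^5).
$$

Without the curvature term this is a flat-space problem, whose value is the squared chord

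$$
\Big|\int w\,dl\Big|^2=\Big(\frac{4\sinh^2(\ell B/2)}{B^2}\Big)_{\hat y\hat y}.
$$

We have $(B^2)_{\hat y\hat y}=-s^2$ and $(B^4)_{\hat y\hat y}=q+r$. The curvature term may be evaluated on the leading minimizer $\xi_a=-\frac12s_a(\ell^2/4-l^2)$. Thus

$$
L^2=\ell^2-\frac{s^2}{12}\ell^4+\frac{q+r-3e_1}{360}\ell^6+\mathcal O(\partial^5).
\tag{14}
$$

**Parallel transport.** Transport along the arc is $e^{\ell\rho(B)}$. Moving the path by $\xi$ adds the flux $-\int C_{ABc\hat y}\xi_c\,dl$ to the exponent. Since $\int\xi_c\,dl=-\ell^3s_c/12$, we obtain $\mathcal P=e^{\rho(X)}$ with

$$
X_{AB}=\ell B_{AB}+\tfrac1{12}\ell^3C_{ABc\hat y}s_c+\mathcal O(\partial^4).
$$

The omitted term does not affect the trace at this order, because Eq. (8) has no linear term. Hence

$$
{\rm tr}_\rho\mathcal P=n_0-\frac{n_2}2J\ell^2+\Big[\frac1{24}{\rm tr}_\rho B^4-\frac{n_2}{12}\eta\Big]\ell^4+\mathcal O(\partial^5).
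\tag{15}
$$

By Eq. (9), ${\rm tr}_\rho B^4=(6\nu-n_2)\,{\rm tr}B^4+\frac12n_2J^2+6\beta\mathcal T$.

**Heat coefficients.** Use normal coordinates $z$ centered at one endpoint, so that the other is at $z=\ell e_{\hat y}+\mathcal O(\partial)$. On a Ricci-flat space [14],

$$
\mathcal V^{1/2}=1+\tfrac1{360}C_{AMBN}C_{APBQ}z^Mz^Nz^Pz^Q+\dots=1+\frac{e_3}{360}\ell^4+\dots .
\tag{16}
$$

In radial gauge the connection is $-\frac12\Omega_{MN}z^N+\dots$, where $\Omega_{MN}=\frac12C_{ABMN}\Sigma^{AB}$ obeys $\nabla_M\Omega_{MN}=0$. The recursion $(1+z\cdot\partial)a_1=\mathcal V^{-1/2}(\nabla^2+U)\mathcal V^{1/2}$ then gives

$$
a_1=\int_0^1d\lambda\,U(\lambda z)+z^Mz^N\Big[\frac1{180}C_{MABC}C_{NABC}+\frac1{12}\Omega_{MA}\Omega_{NA}\Big]+\dots .
$$

The omitted terms are of higher order, or are of fourth order and traceless. For $a_2$ we need only its standard coincidence limit, $\frac1{180}C^2+\frac1{12}\Omega^2+\frac12U^2+\frac16\nabla^2U$. The traces in Appendix B give the four-derivative terms

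$$
{\rm tr}_\rho\mathcal Pa_1=\ell^2\Big[\frac\nu2C(B,B)+\Big(\alpha-\frac\nu2\Big)C_{\hat y}^2\Big],\qquad {\rm tr}_\rho\mathcal Pa_2=\alpha C^2 .
\tag{17}
$$

Neither trace has terms of lower order.

### 4.3 Reduction to a single tower sum

Multiplying Eqs. (14)–(17), the four-derivative part of ${\rm tr}_\rho\mathcal K$ is

$$
u^2(4\pi u)^{-\frac{d+1}2}e^{-\ell^2/4u}\sum_{k=0}^4Q_k\Big(\frac{\ell^2}u\Big)^k,
$$

where

$$
\begin{aligned}
Q_0&=\alpha C^2, &
Q_1&=\tfrac\nu2C(B,B)+\big(\alpha-\tfrac\nu2\big)C_{\hat y}^2,\\
Q_2&=\tfrac1{24}{\rm tr}_\rho B^4-\tfrac{n_2}{12}\eta+\tfrac{n_0}{360}e_3,\quad &
Q_3&=-\tfrac{n_2}{96}Js^2+\tfrac{n_0}{1440}(3e_1-q-r),\\
Q_4&=\tfrac{n_0}{4608}r .
\end{aligned}
\tag{18}
$$

At fixed $\tau$ and $u$, the operator $2(2k+1-D)$ raises $k$ by one in the function $(\ell^2/u)^kRe^{-\ell^2/4u}$. This function therefore equals $2^k\Pi_k(Re^{-\ell^2/4u})$. The $\tau$ integral in Eq. (12) is now Gaussian, and it gives Eq. (10) with $\mathcal Z=\sum_k2^k\Pi_kQ_k$.

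It remains to simplify this sum. We write $\simeq$ for equality up to a total derivative when both sides act on an arbitrary function of $R$. Such relations may be multiplied by polynomials in $D$. Appendix A establishes

$$
\begin{aligned}
C_{\hat y}^2&\simeq C(B,B)-(3-D)\eta,\\
2\eta&\simeq J^2-(5-D)Js^2,\\
2(e_3-\eta-{\rm tr}B^4)&\simeq-(5-D)\big[p+4q-(1-D)r\big],\\
2e_1&\simeq p+2q-(3-D)r .
\end{aligned}
\tag{19}
$$

Using the first relation and $\nu-n_2/6=2\alpha-n_0/90$, we find

$$
\begin{aligned}
\mathcal Z\simeq{}&\alpha\big[C^2+2\Pi_1C(B,B)+2\Pi_2{\rm tr}B^4\big]+\beta\Pi_2\mathcal T+\frac{n_2}{12}\Pi_2\big[J^2-2\eta-(5-D)Js^2\big]\\
&+\frac{n_0}{180}\Big\{2\Pi_2(e_3-\eta-{\rm tr}B^4)+\Pi_3\big[3e_1-q-r+\tfrac58(7-D)r\big]\Big\}.
\end{aligned}
\tag{20}
$$

The second relation removes the $n_2$ term. The last two turn the braces into $\Pi_3[\frac12p-2q-\frac18(1+D)r]$. This is Eq. (11).

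## 5 Four-dimensional higher-derivative results

We now use the Einstein frame (4), with $\mathcal F=F/m_{\rm KK}(\phi)$ and $T_{\mu\nu}=\mathcal F_{\mu\rho}\mathcal F_\nu{}^\rho-\frac14g^E_{\mu\nu}\mathcal F^2$. Let $\mathcal E$ be the Gauss–Bonnet density of $g_E$ and $W$ its Weyl tensor. Define

$$
\begin{gathered}
O_W=W^{\mu\nu\rho\sigma}\mathcal F_{\mu\nu}\mathcal F_{\rho\sigma},\qquad O_+=(\mathcal F^2)^2-2T_{\mu\nu}T^{\mu\nu},\\
O_1=T_{\mu\nu}T^{\mu\nu},\qquad O_2=T^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi,\qquad O_3=(\nabla\phi)^4 .
\end{gathered}
\tag{21}
$$

With the measure $\sqrt{g_E}$ understood, $\mathcal T=\frac1{16}O_1+\frac23O_2+\frac49O_3$. Equation (A.6) turns Eq. (11) into

$$
\begin{aligned}
\mathcal Z(D)={}&\alpha\Big[\mathcal E-\frac D2O_W+\frac{D^2}{32}O_+\Big]+\big[3\alpha(2-D)^2+\beta(1-D)(3-D)\big]\mathcal T\\
&-\frac{n_0}{3240}(1-D)(3-D)(5-D)\big[6O_2+(1+D)O_3\big].
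\end{aligned}
\tag{22}
$$

The three operators in Eq. (3) are therefore

$$
\begin{aligned}
\mathcal Z(1)&=\alpha\,\mathcal C,\qquad \mathcal C=\mathcal E-\tfrac12O_W+\tfrac1{32}O_++3\mathcal T,\\
\mathcal Z(0)&=\alpha\,\mathcal E+(12\alpha+3\beta)\mathcal T-n_0\big(\tfrac1{36}O_2+\tfrac1{216}O_3\big),\\
\mathcal Z'(0)&=-\tfrac\alpha2O_W-(12\alpha+4\beta)\mathcal T+n_0\big(\tfrac{23}{540}O_2+\tfrac1{405}O_3\big).
\end{aligned}
\tag{23}
$$

**Table 2.** The logarithmic and finite thresholds. Both enter Eq. (3) with a minus sign.

| | Operator | scalar | Dirac | vector | gravitino | graviton |
|---|---|---|---|---|---|---|
| $\mathcal Z(0)$ | $\mathcal E$ | 1/180 | 7/360 | −1/15 | −113/180 | 10/9 |
| | $O_1$ | 1/240 | 13/1920 | 1/80 | −347/960 | 37/48 |
| | $O_2$ | 1/60 | 11/60 | 1/20 | −109/30 | 97/12 |
| | $O_3$ | 1/40 | 1/15 | 3/40 | −38/15 | 131/24 |
| $\mathcal Z'(0)$ | $O_W$ | −1/360 | −7/720 | 1/30 | 113/360 | −5/9 |
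| | $O_1$ | −1/240 | −1/240 | −1/30 | 13/40 | −3/4 |
| | $O_2$ | −1/540 | −29/135 | −41/180 | 422/135 | −841/108 |
| | $O_3$ | −11/405 | −16/405 | −31/135 | 928/405 | −431/81 |

**KK graviton.** For pure five-dimensional gravity, the Lorentzian threshold is

$$
\begin{aligned}
S^{\partial^4}_{\text{1-loop}}=\frac1{(4\pi)^2}\int d^4x\sqrt{-g_E}\,\Big\{&\frac{5\sqrt\pi}9\widetilde f_c(-\tfrac12)\,N(\phi)\,\mathcal C\\
&-\log(2\pi R\mu)\Big[\frac{10}9\mathcal E+\frac{37}{48}O_1+\frac{97}{12}O_2+\frac{131}{24}O_3\Big]\\
&+\frac59O_W+\frac34O_1+\frac{841}{108}O_2+\frac{431}{81}O_3+o(1)\Big\}.
\end{aligned}
\tag{24}
$$

**Relations among Wilson coefficients.** Let $c_{\mathcal E},c_W,c_+,c_1,c_2,c_3$ be the radion-dependent coefficients of the six operators. With $D=-\sqrt{3/2}\,\partial_\phi$, Eq. (22) implies

$$
c_W=-\tfrac12Dc_{\mathcal E},\qquad c_+=\tfrac1{32}D^2c_{\mathcal E},\qquad 6\big(c_3-\tfrac{64}9c_1\big)=(1+D)\big(c_2-\tfrac{32}3c_1\big).
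\tag{25}
$$

In addition, no separate $\mathcal F^2(\nabla\phi)^2$ term occurs. For a constant five-dimensional cutoff, these statements hold for every spectrum, every profile and every $N$. The coupling (7) also satisfies them.

**Masses, twists and more dimensions.** Because Eq. (10) holds mode by mode, these generalizations change only the function $\Psi$. Take $\Delta\to\Delta+M^2$ and $n\in\mathbb Z+\theta$, and suppose that no mode is massless. Poisson resummation gives

$$
\Psi=\frac{\sqrt\pi R}2\sum_{k\in\mathbb Z}e^{2\pi ik\theta}\int_0^\infty\frac{du}{u^{3/2}}f_c(u\Lambda^2)\,e^{-uM^2-\pi^2k^2R^2/u}.
$$

The $k=0$ term is proportional to $R$ and is absorbed by Eq. (7). As $\Lambda\to\infty$, the remainder tends to

$$
\Psi_{\rm fin}=-\log\big|1-e^{2\pi i\theta-2\pi MR}\big| .
\tag{26}
$$

For example, a massless antiperiodic fermion has the finite threshold $-\log2\;\mathcal Z(0)$.

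The same formula covers compactification on the circle times a fixed compact Ricci-flat manifold $Y$. The Lichnerowicz operator splits on a product, so one sums $\mathcal Z(D)\Psi_{\rm fin}$ over the positive eigenvalues $M^2$ on $Y$, which we assume has no negative modes. This sum converges by Weyl's law. Zero eigenvalues contribute as in Eq. (3).

For $d>4$, take a massless periodic field and a profile that vanishes sufficiently fast at the origin. The same resummation gives the profile-independent Lagrangian

$$
(4\pi)^{-d/2}\,\pi^{\frac72-d}\,\Gamma\big(\tfrac{d-3}2\big)\,\zeta(d-3)\,R^{4-d}\,\mathcal Z(4-d),
$$

with $\mathcal Z$ from Eq. (11) and measure $\sqrt g$.

**Comparison with earlier results.** The $O_3$ entries $\frac1{40}$ and $\frac1{15}$ reproduce the logarithms of [1]. Substituting $\mathcal R^E_{\mu\nu}=\frac12T_{\mu\nu}+\partial_\mu\phi\partial_\nu\phi$ in the scalar logarithm of [1] also reproduces our $O_1$ and $O_2$ entries. For the Dirac tower, the Pauli coupling changes these two entries from $(\frac1{40},\frac1{10})$ to $(\frac{13}{1920},\frac{11}{60})$. The order-$N$ terms cannot be compared directly, since [1] uses a different cutoff frame and drops the undifferentiated radion.

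At constant radion, $W^2=\mathcal E+8\mathcal T$. Hence $\mathcal Z(0)=cW^2-a\mathcal E$, with $c=(12\alpha+3\beta)/8$ and $a=c-\alpha$. For the five fields in Table 1 this gives

$$
a=\frac1{360},\quad-\frac{17}{2880},\quad\frac{11}{120},\quad-\frac{137}{1440},\quad\frac{31}{72}.
$$

These are the values obtained in [12] from the coupled four-dimensional fluctuation operators. Appendix C tests the full $D$ dependence of Eq. (11).

## 6 Summary and discussion

We have expressed the four-derivative threshold of a circle tower through one regulated sum and three constants $(n_0,\alpha,\beta)$. In four dimensions, the terms of order $N$, $\log N$ and $N^0$ are determined by $\mathcal Z(1)$, $\mathcal Z(0)$ and $\mathcal Z'(0)$. Once the five-dimensional Gauss–Bonnet coupling is fixed, the one-loop matching has no free parameter through order $N^0$.

This sharpens the higher-derivative description of the species scale. With a covariant cutoff, the enhancement by $N$ multiplies the single operator $\mathcal C$. Its loop coefficient is the signed sum $\sum\alpha$ over the five-dimensional fields, so it does not count species. The subleading terms have a different radion dependence and cannot be shifted by the covariant four-derivative counterterm.

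The calculation does not determine $\kappa$, and so does not fix the numerical normalization of the species scale. As with any matching condition, the finite coefficients in Table 2 must be combined with the massless loop in the same scheme, here $S_0$. The result is limited to one loop, to gradients small compared with $1/R$, and to backgrounds made of the graviton, radion and KK photon. Backgrounds with other gauge fields or varying moduli require a further calculation.

## Appendix A. Circle geometry and integration by parts

With $e^{\hat y}=R(dy+A)$, the spin connection of $G$ is

$$
\omega_{\hat ya}=s_ae^{\hat y}+f_{ab}e^b,\qquad \omega_{ab}=\omega_{ab}(g)-f_{ab}e^{\hat y}.
$$

Set $H_{abc}=C_{abc\hat y}$ and $k_c=H_{abc}f_{ab}$. In this appendix $\nabla$ and $\mathcal R$ refer to $g$. The second structure equation gives

$$
\begin{aligned}
\nabla_as_b&=t_{ab}-E_{ab}-s_as_b,\\
\nabla_cf_{ab}&=-H_{abc}-s_cf_{ab}+s_af_{bc}-s_bf_{ac},\\
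\mathcal R_{abcd}&=C_{abcd}+2f_{ab}f_{cd}+f_{ac}f_{bd}-f_{ad}f_{bc}.
\end{aligned}
\tag{A.1}
$$

Ricci flatness means $E_{aa}=0$, $H_{aba}=0$ and $\mathcal R_{ab}=3t_{ab}-E_{ab}$. The Bianchi identities give

$$
H_{abc}f_{bc}=-\tfrac12k_a,\qquad\nabla_aE_{ab}=\tfrac32k_b,\qquad \nabla_cH_{abc}=C_{abcd}f_{cd}-f_{ac}E_{bc}+f_{bc}E_{ac}.
$$

Define $h_1=k_as_a$, $h_2=H_{abc}H_{abc}$ and $c_f=C_{abcd}f_{ab}f_{cd}$. The preceding equations yield

$$
\begin{aligned}
\nabla_a(s^2s_a)&=p+2q-3r-2e_1,\\
\nabla_a(ts_a)&=t^2-3p-4q-2h_1,\\
\nabla_a(t_{ab}s_b)&=t_2-p-3q-\tfrac12h_1-e_2,\\
\nabla_a(E_{ab}s_b)&=\tfrac32h_1+e_2-e_1-e_3,\\
\nabla_ak_a&=c_f-2e_2-2h_1-h_2 .
\end{aligned}
\tag{A.2}
$$

For any vector $V$, integration by parts against a function of $R$ reads $\nabla_aV_a\simeq-D\,s_aV_a$. Therefore

$$
\begin{aligned}
e_1&\simeq\tfrac12p+q-\tfrac12(3-D)r,\\
h_1&\simeq\tfrac12t^2-\tfrac12(3-D)p-2q,\\
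e_2&\simeq t_2-\tfrac14t^2-\tfrac14(1+D)p-(2-D)q,\\
e_3&\simeq\tfrac32h_1+e_2-(1-D)e_1\simeq\tfrac12t^2+t_2-(3-D)(p+2q)+\tfrac12\Pi_2r,\\
h_2&\simeq c_f-2e_2-(2-D)h_1 .
\end{aligned}
\tag{A.3}
$$

Equation (19) follows by substituting these relations into

$$
C_{\hat y}^2=h_2+2e_3,\qquad C(B,B)=c_f+4h_1+4e_1,\qquad \eta=h_1+2e_1,
$$

and using $J^2=t^2+4p+4r$ and $Js^2=p+2r$.

**Four dimensions.** Let $\mathcal W=W_{abcd}f_{ab}f_{cd}$. Decomposing the last line of Eq. (A.1) into Weyl and Ricci parts gives

$$
\begin{aligned}
c_f&=\mathcal W+4t_2-3t^2-2e_2,\\
W^2&=C^2-4h_2-6e_3+6\mathcal W+12t_2-9t^2 .
\end{aligned}
\tag{A.4}
$$

In the frame of $g$, the Ricci tensor of $g_E$ is $2t_{ab}-\frac12t\delta_{ab}+\frac32s_as_b$. Since $\sqrt g\,W^2$ is Weyl invariant, we also have the identity of densities

$$
W^2=\mathcal E+8t_2-2t^2+12q-3p+3r .
$$

Combining these equations with Eq. (A.3) gives

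$$
\begin{aligned}
C^2&\simeq\mathcal E-2\mathcal W-2(1-D)t^2+2t_2+(2D^2-5)p+12(2-D)q+3(2-D)^2r,\\
C(B,B)&\simeq\mathcal W-\tfrac12t^2+2t_2+\tfrac12(5D-7)p-2Dq-2(3-D)r .
\end{aligned}
\tag{A.5}
$$

Using $\mathcal T=t_2-\frac14t^2+4q-p+r$, we obtain

$$
C^2+2\Pi_1C(B,B)+2\Pi_2{\rm tr}B^4\simeq\mathcal E-2D\,\mathcal W+D^2\big(\tfrac34t^2-t_2\big)+3(2-D)^2\mathcal T .
\tag{A.6}
$$

Finally, the dictionary to Eq. (21), as densities, is

$$
\mathcal W=\tfrac14O_W,\quad \tfrac34t^2-t_2=\tfrac1{32}O_+,\quad t_2-\tfrac14t^2=\tfrac1{16}O_1,\quad 4q-p=\tfrac23O_2,\quad r=\tfrac49O_3 .
$$

## Appendix B. Traces over spin

Polarizing the quartic term of Eq. (8), and using ${\rm tr}_\rho[X,Y]^2=n_2\,{\rm tr}[X,Y]^2$, gives

$$
{\rm tr}_\rho X^2Y^2=n_4\,{\rm tr}X^2Y^2+\frac{n_4-n_2}6{\rm tr}[X,Y]^2+\frac{n_{22}}3\big[{\rm tr}X^2\,{\rm tr}Y^2+2({\rm tr}XY)^2\big].
$$

Diagonalize the curvature as $C=\sum_i\lambda_iX_i\otimes X_i$, so that $U=\sum_i\lambda_i\rho(X_i)^2$. Ricci flatness gives $\sum_i\lambda_iX_i^2=0$ in the vector representation. Together with the first Bianchi identity, it also gives

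$$
\sum_i\lambda_i\,{\rm tr}[X_i,Y]^2=\sum_i\lambda_i({\rm tr}X_iY)^2=C(Y,Y).
$$

The symmetrized cubic trace vanishes by Eq. (8). It follows that

$$
{\rm tr}_\rho U={\rm tr}_\rho UY=0,\qquad {\rm tr}_\rho UY^2=\nu\,C(Y,Y),\qquad {\rm tr}_\rho U^2=\nu\,C^2 .
$$

The quadratic trace gives ${\rm tr}_\rho\Omega_{MA}\Omega_{NA}=-n_2C_{MABC}C_{NABC}$. These identities imply Eq. (17).

## Appendix C. A solvable background

Take flat $\mathbb R^4\times\mathbb R_z$ and reduce along $\partial_y=\partial_z+b_1\partial_{\varphi_1}+b_2\partial_{\varphi_2}$. Here $(\varrho_i,\varphi_i)$ are polar coordinates on two orthogonal planes. This Melvin background has a varying radion and a nonzero KK flux.

Set $x_i=b_i^2\varrho_i^2$, $\sigma_2=b_1^2+b_2^2$ and $\sigma_4=b_1^4+b_2^4$. Then $R^2=1+x_1+x_2$, and

$$
J=\frac{2\sigma_2}{R^2},\qquad{\rm tr}B^4=\frac{2\sigma_4}{R^4},\qquad s^2=\frac{\sum b_i^2x_i}{R^4},\qquad q+r=\frac{\sum b_i^4x_i}{R^6}.
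$$

After the angular integrals, the measure is $\pi^2dx_1dx_2/(b_1^2b_2^2R)$. Define $\langle O\rangle=b_1^2b_2^2(4\pi)^{-2}\int\sqrt g\,R^\epsilon O$ for $\epsilon<1$, where the integrals converge and boundary terms vanish. With $\Pi_k$ evaluated at $D=\epsilon$, beta integrals give

$$
\langle J^2\rangle=\frac{\sigma_2^2}{\Pi_2},\quad\langle{\rm tr}B^4\rangle=\frac{\sigma_4}{2\Pi_2},\quad\langle Js^2\rangle=\frac{\sigma_2^2}{\Pi_3},\quad\langle q+r\rangle=\frac{\sigma_4}{2\Pi_3},\quad\langle r\rangle=\frac{\sigma_2^2+\sigma_4}{\Pi_4}.
$$

All dependence on $\epsilon$ cancels in Eq. (11):

$$
\langle\mathcal Z(\epsilon)\rangle=\alpha\sigma_4+\frac\beta4(2\sigma_4-\sigma_2^2)+\frac{n_0}{1440}(5\sigma_2^2-7\sigma_4).
\tag{C.1}
$$

Expanding $e^{-un^2/R^2}$ in powers of $R^{-2}$, Eq. (10) therefore predicts the four-derivative heat trace to be $e^{-un^2}/(b_1b_2)^2$ times Eq. (C.1).

On the other hand, the flat heat kernel can be integrated over the base exactly at fixed $\tau$. The integrand of Eq. (12) becomes

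$$
e^{-in\tau}\,\frac{e^{-\tau^2/4u}}{\sqrt{4\pi u}}\;\frac{{\rm tr}_\rho\,e^{\tau RB}}{16\sin^2(\tau b_1/2)\sin^2(\tau b_2/2)} .
$$

Its four-derivative part is the term of degree zero in the $b_i$. After the $\tau$ integral, this term is $e^{-un^2}/(b_1b_2)^2$ times

$$
n_0\Big(\frac{\sigma_2^2}{288}+\frac{\sigma_4}{1440}\Big)+\frac{n_4\sigma_4+(2n_{22}-n_2)\sigma_2^2}{12}.
$$

By Eq. (9), this equals Eq. (C.1) for every representation.
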